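\documentclass{amsart}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{remark}
\newtheorem{example}[equation]{Example}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\dgcat}{\mathrm{dgcat}}
\newcommand{\dg}{\mathrm{dg}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\qgr}{\mathrm{qgr}}
\newcommand{\tors}{\mathrm{tors}}
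\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\too}{\longrightarrow}

\begin{document}

\title[Invariants of noncommutative projective schemes: a short proof]{Invariants of noncommutative projective schemes:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note gives a short proof of Tabuada's computation of the localizing invariants of $\qgr(A)$, where $A$ is a Noetherian Koszul algebra of finite global dimension $d$. The proof exchanges free modules for simple modules, one at a time. It shows that every co-continuous localizing invariant of $\qgr(A)$ is a sum of $d$ copies of the invariant of the base field, with no hypothesis on the target triangulated category.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Noncommutative projective schemes}
Fix a field $k$ and a Noetherian graded $k$-algebra $A=\bigoplus_{n\geq 0}A_n$ with $A_0=k$ and all $A_n$ finite-dimensional. The finitely generated graded right $A$-modules form an abelian category $\gr(A)$, and the finite-dimensional ones form a Serre subcategory $\tors(A)$. The quotient $\qgr(A):=\gr(A)/\tors(A)$ is the {\em noncommutative projective scheme} of $A$; see Artin--Zhang \cite{AZ}. Twists are given by $M(i)_n=M_{n+i}$, and $\cO(i)$ denotes the image of $A(i)$ in $\qgr(A)$.

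\subsection*{Invariants of dg categories}
We use the terminology of Keller \cite{Keller}. In particular, $\dgcat(k)$ is the category of small dg categories, and $\cD^b_\dg(\cE)$ is the dg enhancement of the bounded derived category of an abelian category $\cE$. We consider functors $E\colon\dgcat(k)\to\cT$, with $\cT$ triangulated, subject to three conditions:
\begin{itemize}
\item[(C1)] {\em Morita invariance}: Morita equivalences go to isomorphisms.
\item[(C2)] {\em Localization}: each short exact sequence $0\to\cA\to\cB\to\cC\to 0$ of dg categories yields a distinguished triangle $E(\cA)\to E(\cB)\to E(\cC)\to\Sigma E(\cA)$.
\item[(C3)] {\em Co-continuity}: sequential (homotopy) colimits go to homotopy colimits.
\end{itemize}
An object of a dg category $\cA$ is the same thing as a dg functor $k\to\cA$. Hence a sequence of $s$ objects of $\cA$ induces a morphism $E(k)^{\oplus s}\to E(\cA)$.

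\subsection*{Statement of results}
From now on $A$ is Koszul of finite global dimension $d$. The minimal free resolution of $k$ therefore has the form
\begin{equation}\label{eq:res}
0\too A(-d)^{\oplus\beta_d}\too\cdots\too A(-1)^{\oplus\beta_1}\too A\too k\too 0\,,
\end{equation}
with $\beta_0=1$ and $\beta_d\geq 1$. Counting dimensions shows that $p(t):=\sum_{i=0}^d(-1)^i\beta_it^i$ is the inverse of the Hilbert series $h_A(t):=\sum_n\dim(A_n)t^n$. We prove the following:

\begin{theorem}\label{thm:main}
We have $\beta_d=1$. Moreover, for every functor $E$ satisfying {\rm (C1)--(C3)}, the objects $\cO,\cO(-1),\ldots,\cO(1-d)$ induce an isomorphism
$$E(k)^{\oplus d}\stackrel{\simeq}{\too}E(\cD^b_\dg(\qgr(A)))\,.$$
\end{theorem}

This contains the main theorem of \cite{Tabuada}:

\begin{corollary}[{Tabuada \cite[Thm.~1.2]{Tabuada}}]\label{cor:main}
Let $E\colon\dgcat(k)\to\cT$ satisfy {\rm (C1)--(C3)}, with $\cT$ linear over a commutative ring $R$. Let $\bar p$ be the image of $h_A(t)^{-1}$ in $R[t]$, and let $(-1)^{d'}\beta't^{d'}$ be its leading term.
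\begin{itemize}
\item[(i)] For $o\in\cT$ compact and $m\in\bbZ$, put $E^o_m(-):=\Hom_\cT(\Sigma^mo,E(-))$. Then $E^o_m(\cD^b_\dg(\qgr(A)))\simeq R[t]/\langle\bar p\rangle\otimes_RE^o_m(k)$ as $R$-modules.
\item[(ii)] If $\beta'$ is a unit of $R$ and $\cT$ is compactly generated, then $E(\cD^b_\dg(\qgr(A)))\simeq E(k)^{\oplus d'}$.
\end{itemize}
\end{corollary}
\begin{proof}
We may assume $R\neq0$. As $\beta_d=1$, we have $d'=d$, and the $R$-module $R[t]/\langle\bar p\rangle$ is free of rank $d$. So (ii) is the isomorphism of Theorem \ref{thm:main}, and (i) is its image under $\Hom_\cT(\Sigma^mo,-)$.
\end{proof}

In particular, the hypothesis on $\beta'$ always holds, and neither the compactness of $o$ nor the compact generation of $\cT$ is needed.

\begin{example}[$K$-theory and homology theories]
Nonconnective $K$-theory $\bbK$, the mixed complex and topological Hochschild homology satisfy (C1)--(C3); see \cite[\S1]{Tabuada}. Theorem \ref{thm:main} applies directly to each of them. For instance, $\bbK(\qgr(A))\simeq\bbK(k)^{\oplus d}$ as spectra.
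\end{example}

\subsection*{Earlier computations}
The group $K_0(\qgr(A))$ was determined by Mori--Smith \cite{MS}. When $A$ is Gorenstein, Theorem \ref{thm:main} follows from the full exceptional collection in $\cD^b(\qgr(A))$ found by Orlov \cite[Cor.~2.7]{Orlov}. The algebras of Rogalski--Sierra \cite{RS} show that $A$ need not be Gorenstein.

The only earlier proof of Corollary \ref{cor:main} known to us is Tabuada's. It identifies the invariant of $\gr(A)$ with an infinite sum of copies of $E(k)$, by means of an additivity theorem for exact functors and a filtration of Quillen. It does the same for $\tors(A)$ by means of Koszul duality. It then expresses the map between the two sums as an infinite matrix, using the universal property of noncommutative motives and the corepresentability of $K_0$. Finally, it computes the cokernel of this matrix on compact objects.

None of these four steps occurs below. Instead, we write $\cD^b_\dg(\qgr(A))$, up to Morita equivalence, as the increasing union of the quotients
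$$\langle A,A(-1),\ldots,A(1-d-n)\rangle\,/\,\langle k,k(-1),\ldots,k(1-n)\rangle\,,\qquad n\geq0\,.$$
Because $\beta_d=1$, passing from $n$ to $n+1$ adjoins the {\em same} exceptional object $k(-n)$ to the numerator and to the denominator. Hence the value of $E$ never changes.

Several ingredients are borrowed. The use of the quotient $\gr(A)/\tors(A)$ together with the resolution \eqref{eq:res} is common to \cite{MS} and \cite{Tabuada}. The two chains of subcategories are finite pieces of those in \cite[Lem.~2.3]{Orlov}. Lemma \ref{lem:basis} is the usual splitting argument for semi-orthogonal decompositions. The equality $\beta_d=1$ is a consequence of the theorem of Stephenson--Zhang \cite{SZ} that locally finite graded Noetherian algebras have subexponential growth; we prove it directly, by a variant of their argument.

\section{Proof of Theorem \ref{thm:main}}

We begin with the first assertion.

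\begin{lemma}\label{lem:beta}
We have $\beta_d=1$.
\end{lemma}
\begin{proof}
Suppose that $\beta_d\geq2$. The product of the complex roots of $p$ is $1/\beta_d$, so some root $z$ has modulus $r\in(0,1)$. Then $\sum_n\dim(A_n)r^n=\infty$, since otherwise we could evaluate $p(t)h_A(t)=1$ at $z$.

Consider the right ideals generated by finitely many homogeneous elements $x_i$ with $c:=\sum_ir^{\deg x_i}<1$; the zero ideal is one of them. As $A$ is Noetherian, there is a maximal such ideal $I$. The inequality $\dim I_n\leq\sum_i\dim A_{n-\deg x_i}$ gives
$$\sum_{n\leq N}\dim(A_n/I_n)r^n\;\geq\;(1-c)\sum_{n\leq N}\dim(A_n)r^n\,,$$
and the right-hand side is unbounded. So $I_n\neq A_n$ for infinitely many $n$. Choose such an $n$ with $r^n<1-c$, and choose $x\in A_n\setminus I_n$. Then $I+xA$ contradicts the maximality of $I$.
\end{proof}

We shall use three standard facts about quotient categories.
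\begin{itemize}
\item[(Q1)] (Drinfeld \cite[\S3.1 and Thm.~3.4]{Drinfeld}.) Let $\cA\subset\cB$ be a full inclusion of pretriangulated dg categories. The dg quotient $\cB/\cA$ is obtained from $\cB$ by freely adjoining a contracting homotopy for each object of $\cA$. Its homotopy category is the Verdier quotient $H^0(\cB)/H^0(\cA)$, and $0\to\cA\to\cB\to\cB/\cA\to0$ is a short exact sequence.
\item[(Q2)] (Verdier \cite[Chap.~II, \S2.3]{Verdier}.) If $X\in\cB$ satisfies $\Hom^*(X,\cA)=0$ or $\Hom^*(\cA,X)=0$, then $\Hom^*(X,X)$ is the same in $H^0(\cB)$ and in the Verdier quotient. Here $\Hom^*(X,Y):=\bigoplus_j\Hom(X,\Sigma^jY)$.
\item[(Q3)] (Miyachi \cite[Thm.~3.2]{Miyachi}.) If $\cE'$ is a Serre subcategory of an abelian category $\cE$, then the canonical functor identifies $\cD^b(\cE/\cE')$ with the Verdier quotient of $\cD^b(\cE)$ by the complexes with cohomology in $\cE'$.
\end{itemize}

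Fix $E$. Call a sequence of $s$ objects of a dg category $\cA$ a {\em basis} if the induced morphism $E(k)^{\oplus s}\to E(\cA)$ is invertible. Suppose for example that $\cA$ is pretriangulated and that $X$ is an {\em exceptional generator}, meaning that $\Hom^*(X,X)=k$ and that $X$ generates $H^0(\cA)$ as a thick subcategory. Then $X\colon k\to\cA$ is a Morita equivalence, so $(X)$ is a basis by (C1). Bases behave as in linear algebra:

\begin{lemma}\label{lem:basis}
Let $\cA\subset\cB$ be as in {\rm (Q1)}, let $\mathbf Y$ be a basis of $\cA$, and let $\mathbf Z$ be a finite sequence of objects of $\cB$. Then $(\mathbf Y,\mathbf Z)$ is a basis of $\cB$ if and only if $\mathbf Z$ is a basis of $\cB/\cA$.
\end{lemma}
\begin{proof}
Consider the triangle $E(\cA)\stackrel{u}{\to}E(\cB)\stackrel{v}{\to}E(\cB/\cA)\to\Sigma E(\cA)$ of (C2), and the morphism $f\colon E(k)^{\oplus s}\to E(\cB)$ induced by $\mathbf Z$. The first condition says that $[u\ f]$ is invertible, which makes $u$ a split monomorphism. The second says that $vf$ is invertible, which makes $v$ a split epimorphism. In both cases the triangle splits. In the resulting decomposition $E(\cB)\simeq E(\cA)\oplus E(\cB/\cA)$ we have $[u\ f]=\left[\begin{smallmatrix}\id&*\\0&vf\end{smallmatrix}\right]$, and this matrix is invertible if and only if $vf$ is.
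\end{proof}

Let $\gr_{\geq0}(A)\subset\gr(A)$ consist of the modules which vanish in negative degrees, and set $\cP:=\cD^b_\dg(\gr_{\geq0}(A))$. For $i,n\geq0$, put $P_i:=A(-i)$, $S_i:=k(-i)$ and
$$\cP_n:=\langle P_0,\ldots,P_{n-1}\rangle\,,\qquad\cS_n:=\langle S_0,\ldots,S_{n-1}\rangle\,.$$
The brackets denote the full dg subcategory of $\cP$ on the thick subcategory of $H^0(\cP)$ generated by the listed objects. By Lemma \ref{lem:beta}, the twists of \eqref{eq:res} read
\begin{equation}\label{eq:twist}
0\too P_{n+d}\too P_{n+d-1}^{\oplus\beta_{d-1}}\too\cdots\too P_n\too S_n\too0\,.
\end{equation}
In particular, $\cS_n\subset\cP_{n+d}$ for all $n$.

\begin{proposition}\label{prop:exchange}
For every $n\geq0$:
\begin{itemize}
\item[(a)] $(P_0,\ldots,P_{n-1})$ is a basis of $\cP_n$;
\item[(b)] $(S_0,\ldots,S_{n-1})$ is a basis of $\cS_n$;
\item[(c)] $(P_0,\ldots,P_{d-1},S_0,\ldots,S_{n-1})$ is a basis of $\cP_{n+d}$.
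\end{itemize}
\end{proposition}
\begin{proof}
For every module $M$ we have $\Hom^*(P_i,M)=M_i$. Together with the projective resolution \eqref{eq:twist}, this gives
$$\Hom^*(P_i,P_n)\simeq\Hom^*(S_n,S_i)\simeq\begin{cases}k&\text{if }i=n\,,\\0&\text{if }i<n\,.\end{cases}$$
By (Q1) and (Q2), it follows that $P_n$ is an exceptional generator of $\cP_{n+1}/\cP_n$, and that $S_n$ is an exceptional generator of $\cS_{n+1}/\cS_n$. In $H^0(\cP_{n+d+1}/\cP_{n+d})$ the objects $P_n,\ldots,P_{n+d-1}$ vanish, so \eqref{eq:twist} gives $S_n\simeq\Sigma^dP_{n+d}$. Hence $S_n$ is also an exceptional generator of $\cP_{n+d+1}/\cP_{n+d}$.

By Lemma \ref{lem:basis}, each of (a), (b) and (c) therefore passes from $n$ to $n+1$. It remains to treat $n=0$. The dg category $\cP_0=\cS_0$ consists of contractible objects, so $E(\cP_0)\simeq E(\cP_0/\cP_0)=0$ by (C1) and (C2). This starts the induction for (a) and (b). Statement (c) for $n=0$ is statement (a) for $n=d$.
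\end{proof}

We can now prove the second assertion of Theorem \ref{thm:main}. Put $\cQ_n:=\cP_{n+d}/\cS_n$. By Proposition \ref{prop:exchange}(b),(c) and Lemma \ref{lem:basis}, the sequence $(P_0,\ldots,P_{d-1})$ is a basis of every $\cQ_n$. Hence all the morphisms $E(\cQ_n)\to E(\cQ_{n+1})$ are invertible. The homotopy colimit of a sequence of isomorphisms is its first term, so (C3) shows that $(P_0,\ldots,P_{d-1})$ is a basis of $\mathrm{colim}_n\,\cQ_n$.

It remains to identify this colimit. As $A$ is Noetherian of finite global dimension, each module in $\gr_{\geq0}(A)$ has a finite resolution by finite sums of the $P_i$. Thus $\bigcup_n\cP_n=\cP$. Each finite-dimensional module in $\gr_{\geq0}(A)$ is an iterated extension of the $S_i$. Thus $\cS:=\bigcup_n\cS_n$ consists of the complexes with finite-dimensional cohomology. The construction of the dg quotient in (Q1) now gives $\mathrm{colim}_n\,\cQ_n=\cP/\cS$.

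The quotient of $\gr_{\geq0}(A)$ by its finite-dimensional modules is equivalent to $\qgr(A)$, an inverse being induced by the truncation $M\mapsto M_{\geq0}$. The canonical dg functor $\cP\to\cD^b_\dg(\qgr(A))$ makes the objects of $\cS$ contractible, so it extends to $\cP/\cS$. By (Q1) and (Q3), this extension is a Morita equivalence. Since it sends $P_i$ to $\cO(-i)$, the sequence $(\cO,\ldots,\cO(1-d))$ is a basis of $\cD^b_\dg(\qgr(A))$. \qed

\end{document}
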